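\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\title[Sharp tail conditions for quadratic BSDE systems]{Sharp tail conditions for quadratic BSDE systems in $N$-player stochastic differential games}
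\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H10, 91A15, 60G44}
\keywords{Quadratic BSDE systems, unbounded terminal conditions, stochastic differential games, Nash equilibria, Lyapunov functions}
\begin{document}

\begin{abstract}
We study the fully coupled systems of quadratic backward stochastic differential equations that describe $N$-player stochastic differential games with strongly convex effort costs.
The terminal payoff vector $\xi$ is unbounded and may depend on the whole path.
For one equation, an exponential moment of $\xi$ gives a solution.
We show that for risk-neutral players the threshold is Gaussian, and we find its constant.
In normalized units, a Nash equilibrium exists whenever $\E\exp(c\max_i\xi_i^2)<\infty$ for some $c>N-1$.
In the game where each player controls her own Brownian motion at quadratic cost, we construct a payoff vector which has these moments for every $c<N-1$ and admits no Nash equilibrium.
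If all players are risk averse, an exponential moment suffices for the system.
For a general system with a common drift and diagonal quadratic terms, a double exponential moment suffices, and a game with one risk-seeking player shows that this order is necessary.
Finally, risk-neutral games with Lipschitz payoffs have an equilibrium on every horizon.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

In the game considered here, $N\ge2$ players steer a $d$-dimensional diffusion.
Player $i$ chooses an effort $u_i$, which adds $B_iu_i$ to the drift and costs her $L_i(u_i)$ per unit time.
At the horizon she receives a payoff $\xi_i$ determined by the path.
Equilibria are described by a system of quadratic backward stochastic differential equations (BSDEs).
A single quadratic equation has a solution as soon as its terminal condition has a sufficiently high exponential moment \cite{BH2006}.
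The question of solvability for systems with unbounded terminal conditions goes back to \cite[Section~5]{Peng1999}; see the account in \cite{FHT2026}.
We determine the tails under which the systems of these games can always be solved.

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ under $\PP$, let $(\FF_t)$ be its augmented filtration, and write $\E_t=\E[\,\cdot\mid\FF_t]$.
For $y\in\R^N$ put $|y|_\infty=\max_i|y_i|$, and write $z^1,\dots,z^N\in\R^d$ for the rows of $z\in\R^{N\times d}$.
A solution of
\begin{equation}\label{eq:bsde}
 Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\ds-\int_t^TZ_s\dd W_s
\end{equation}
has $Y$ continuous and adapted, and $Z$ predictable with $\int_0^T|Z|^2\dt<\infty$ almost surely.
The generator is predictable, and Lipschitz in $(y,z)$ on bounded sets uniformly in $(t,\omega)$. We assume throughout that, for constants $K,\lambda\ge0$,
\begin{equation}\label{eq:structure}
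 f^i(t,y,z)=z^i\cdot b(t,y,z)+g^i(t,y,z),\qquad
 |b|\le K(1+|z|),\qquad |g^i|\le K+\tfrac\lambda2|z^i|^2 .
\end{equation}
This is a structure condition of the type used in \cite{BF2002,XZ2018}. It imposes no smallness or triangularity on the coupling.
We call a solution \emph{dominated} if $|Y_t|_\infty\le\E_t[\Theta(|\xi|_\infty)]$ for some nondecreasing $\Theta:[0,\infty)\to[0,\infty)$ with $\E\Theta(|\xi|_\infty)<\infty$.
For bounded $\xi$ the dominated solutions are the bounded ones.

In the game, $B_i$ is a predictable $d\times m_i$ matrix and $L_i:\R^{m_i}\to[0,\infty]$ is lower semicontinuous, with
\begin{equation}\label{eq:units}
 \sum_iB_iB_i^\top\le I,\qquad L_i(0)=0,\qquad L_i-\tfrac12|\cdot|^2\ \text{convex}.
\end{equation}
For bounded $B_i$ and strongly convex $L_i$ vanishing at zero, this only fixes the units of effort and payoff. Infinite values of $L_i$ express convex constraints.
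Let $\hat u_i=\hat u_i(t,z^i)$ maximize $u\mapsto z^i\cdot B_iu-L_i(u)$.
If player $i$ has risk sensitivity $\gamma_i\in\R$, the \emph{game generator} is
\begin{equation}\label{eq:generator}
 f^i=z^i\cdot b-\ell_i-\tfrac{\gamma_i}2|z^i|^2,\qquad
 b=\sum_jb_j,\quad b_j=B_j\hat u_j,\quad \ell_i=L_i(\hat u_i);
\end{equation}
see \cite{EKH2003}. It satisfies \eqref{eq:structure}.
The \emph{model game} is the case $d=N$, $B_i=e_i$, $L_i(u)=u^2/2$, in which each player controls one coordinate of the state.

Risk-neutral players have $\gamma_i=0$. For them we use the following weak formulation.
A predictable profile $u$ with $\int_0^T|u|^2\dt<\infty$ is \emph{feasible} if $\cE(\int\mu^u\cdot\mathrm dW)$ is a martingale, where $\mu^u=\sum_iB_iu_i$.
Its terminal value is then the density of a measure $\PP^u$, and
\[
 J_i(u)=\E^u[\xi_i]-\E^u\int_0^TL_i(u_{i,t})\dt .
\]
We set $J_i(u)=-\infty$ if $\xi_i^-$ or the total cost is not $\PP^u$-integrable.
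Write $(v,u_{-i})$ for the profile in which $v$ replaces $u_i$.

\begin{definition}\label{def:nash}
A feasible profile $u$ is a \emph{Nash equilibrium} if, for each $i$, the value $J_i(u)$ is finite, the profile $(0,u_{-i})$ is feasible, and $J_i(v,u_{-i})\le J_i(u)$ whenever $(v,u_{-i})$ is feasible.
\end{definition}

The second requirement says that a player is always free to make no effort. It is automatic for BMO controls.

For bounded terminal conditions, scalar existence is proved in \cite{Kob2000}, while general systems can fail to have a solution \cite{FdR2011}.
Markovian systems of type \eqref{eq:structure} are solved in \cite{BF2002,XZ2018}. The approximation theorem of \cite{XZ2018} allows unbounded data, but takes a local a priori bound as a hypothesis.
For bounded path-dependent payoffs, existence for two players sharing a one-dimensional state was asked in \cite[Section~6.4]{Jackson2023} and proved in \cite{Wang2026}.
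For general unbounded terminal conditions, \cite{FHT2023,FHT2026} obtain existence and uniqueness from exponential moments of all orders. There each quadratic component depends on $z$ only through its own row.
Further interactions, of essentially triangular form, are allowed in \cite{FHT2026,JLS2026} when $\xi$ is a bounded vector plus the terminal value of a suitable BMO martingale.
Under the full coupling \eqref{eq:generator}, exponential moments of all orders turn out to be insufficient.

\begin{theorem}[The Gaussian threshold]\label{thm:gauss}
Let $\gamma_1=\dots=\gamma_N=0$ and $0<T<\infty$.
\begin{enumerate}
\item Suppose $\E\exp(c|\xi|_\infty^2)<\infty$ for some $c>N-1$. Then, for every game satisfying \eqref{eq:units}, equation \eqref{eq:bsde} has a dominated solution for which $u_i=\hat u_i(\cdot,Z^i)$ is a Nash equilibrium and $J_i(u)=Y^i_0$.
\item In the model game there is a payoff vector with $\E\exp(c|\xi|_\infty^2)<\infty$ for every $c<N-1$ which admits neither a dominated solution nor a Nash equilibrium.
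\end{enumerate}
\end{theorem}

The order of the threshold changes with the attitude to risk.

\begin{theorem}[Exponential and double exponential thresholds]\label{thm:other}
Let $0<T<\infty$.
\begin{enumerate}
\item For a game generator with all $\gamma_i>0$, there is $c_*=c_*(N,\gamma)$ such that $\E\exp(c_*|\xi|_\infty)<\infty$ implies existence of a dominated solution.
In the model game, some $\xi$ with $\E\exp(c|\xi|_\infty)<\infty$ for every $c<\gamma_1$ has none.
\item For every generator satisfying \eqref{eq:structure}, a dominated solution exists if $\E\exp(e^{c|\xi|_\infty})<\infty$ for some $c>\lambda$.
In the model game with $N=2$ and $\gamma=(1,-\frac12)$, some $\xi$ with $\E\exp(e^{c|\xi|_\infty})<\infty$ for every $c<\frac12$ has none.
\end{enumerate}
\end{theorem}

Part (ii) contains the existence assertion of \cite[Theorem~1.1]{Wang2026}.
A Lipschitz function of the path has Gaussian tails, but on a long horizon it may lie below the threshold of Theorem~\ref{thm:gauss}. In this case the estimate can be iterated in time.

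\begin{theorem}[Lipschitz payoffs on every horizon]\label{thm:lip}
Let $\gamma_1=\dots=\gamma_N=0$ and $\xi=\xi^0+\int_0^T\bar Z\dd W$, with $\xi^0$ and $\bar Z$ bounded. This includes every Lipschitz function of the path for the uniform norm.
Then \eqref{eq:bsde} with generator \eqref{eq:generator} has a solution such that $Y_t-\E_t\xi$ is bounded, $Z\in\BMO$, and $u_i=\hat u_i(\cdot,Z^i)$ is a Nash equilibrium.
If the $B_i$ are constant and $\xi=G(W_T)$ with $G$ Lipschitz, one can take $Y_t=U(t,W_t)$ and $Z_t=DU(t,W_t)$, with $U$ locally H\"older continuous and $DU$ its weak Jacobian.
\end{theorem}

We do not decide the endpoint $c=N-1$, and the constants in Theorem~\ref{thm:other} are not claimed to be optimal. That theorem concerns the BSDE only; we verify the equilibrium property only for risk-neutral players.
Uniqueness already fails for bounded payoffs \cite{Wang2026}.

\subsection{Outline of the proofs}

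\subsubsection{The constant $N-1$}
Following \cite{BF2002,XZ2018}, we look for a coercive function $\psi$ such that $e^{\psi(Y)}$ is a submartingale. The problem is to make $\psi$ grow as slowly as possible.
The following heuristic explains the construction in Section~\ref{sec:estimates}.
Consider the face $y_1=-n$ of the cube $[-n,n]^N$.
The efforts of the opponents call for $\partial_j\psi\ge1$ for $j\ne1$.
The effort of player~$1$ calls for $\partial_{jj}\psi\ge(N-1)(\partial_j\psi)^2/|\partial_1\psi|$.
These two inequalities can hold on an interval of length $2n$ only if $|\partial_1\psi|\ge2(N-1)n$. Hence $\psi\approx(N-1)n^2$.
We obtain $\psi$ as the maximum of explicit functions, one for each face of each cube.

\subsubsection{Existence and verification}
Section~\ref{sec:existence} turns the a priori bound into a solution.
It adapts the transfinite restriction of continuation values from \cite[Section~4.4]{Wang2026}; related constructions for games in discrete time appear in \cite{MP2003}.
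We replace the convexity and degree arguments of \cite{Wang2026} by the Mittag-Leffler argument for inverse limits.
Verification needs a separate estimate, since the cost of a deviating player gives no direct bound on her opponents' efforts.
Section~\ref{sec:games} derives it from the functions attached to her own face.

\subsubsection{Nonexistence}
Section~\ref{sec:nonexistence} runs the equation forwards along binary trees, using a version of the segment solutions of \cite[Section~2.3]{Wang2026}.
Below the threshold we obtain bounded solutions whose initial values are arbitrarily large, while the relevant moment of the terminal value stays bounded.
After stopping, each is the only bounded solution with its terminal value.
The counterexamples select one of these problems at random at time $T/2$.

\section{A priori estimates for truncated solutions}\label{sec:estimates}

We prove the estimates for a class of approximate solutions which is stable under pasting and under extension backwards in time.

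\subsection{Truncated solutions}
Let $\xi\in L^2$, $m\ge1$ and $t\in[0,T]$.
Let $\cA_m(t)$ consist of the pairs $(Y,Z)$ on $[t,T]$ such that
\[
 \dd Y=-\chi f(\cdot,Y,Z)\ds+Z\dd W,\qquad Y_T=\xi,\qquad \E\int_t^T|Z|^2\ds<\infty,
\]
for some predictable $\chi$ with values in $[0,1]$ which equals $1$ on $\{|Y|+|Z|\le m\}$ and makes $\chi f(\cdot,Y,Z)$ bounded.
These classes decrease in $m$. We call their elements \emph{truncated solutions}.
For each of them $Y_s-\E_s\xi$ is bounded, by a constant depending on the pair.

Two elements of $\cA_m(t)$ can be \emph{pasted} along $A\in\FF_t$, by using one on $A$ and the other on $A^c$. The result belongs to $\cA_m(t)$.
Every element of $\cA_m(t)$ also \emph{extends} to an element of $\cA_m(s)$ for $s<t$.
Indeed, multiply $f$ by a Lipschitz cutoff equal to $1$ on $\{|y|+|z|\le m\}$ and of compact support. The product is bounded and Lipschitz, so \cite{PP1990} solves the equation on $[s,t]$ with terminal value $Y_t$.

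For $\psi\in C^2(\R^N)$ we denote partial derivatives by subscripts and put
\[
 p=\sum_k\psi_kz^k,\qquad D^2\psi[z,z]=\sum_{k,l}\psi_{kl}\,z^k\cdot z^l,\qquad
 \cL_\chi\psi=D^2\psi[z,z]+|p|^2-2\chi\sum_k\psi_kf^k .
\]
Along a truncated solution, $e^{\psi(Y)}$ has drift $\frac12e^\psi\cL_\chi\psi$. Write $\cL=\cL_1$.
Since $\cL_\chi$ is affine in $\chi$, this drift is nonnegative wherever $D^2\psi\ge0$ and $\cL\psi\ge0$.

\subsection{A double exponential Lyapunov function}
Functions of the following kind are classical \cite{BF2002,XZ2018}.

\begin{lemma}\label{lem:cosh}
Let $\lambda'>\lambda$. There are $A,\nu\ge1$ such that $H(y)=A\sum_i\cosh(\lambda'y_i)$ has the following properties.
\begin{enumerate}
\item For every truncated solution, $\exp(e^{\nu s}H(Y_s))$ is a local submartingale.
\item Put $\Phi=e^H-e^{H(0)}$. For each $R$ there is $C_R\ge0$ such that, for $|x|_\infty\le R$, $\chi\in[0,1]$ and all $(t,y,z)$,
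\begin{equation}\label{eq:Phi}
 \tfrac12D^2\Phi(x)[z,z]-\chi D\Phi(x)\cdot f(t,y,z)\ge|z|^2-C_R .
\end{equation}
If $|b|\le K|z|$ and $|g^i|\le\frac\lambda2|z^i|^2$, one can take $C_R=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $A\ge1$ with $A\lambda'(\lambda'-\lambda)\ge2K^2+2$, and put $\nu=1+K^2+K\lambda'$.
Let $\psi=aH$ with $a\ge1$, evaluated at an arbitrary point. Since $|p|^2-2\chi p\cdot b\ge-|b|^2$ and $\psi\ge1$,
\[
 \tfrac12\cL_\chi\psi\ge\tfrac12\sum_i(\psi_{ii}-\lambda|\psi_i|)|z^i|^2-K^2(1+|z|^2)-K\sum_i|\psi_i|\ge|z|^2-\nu\psi .
\]
Take $a=e^{\nu s}$ for (i) and $a=1$ for (ii). Under the last hypothesis the terms without $z$ are absent.
\end{proof}

The function $\Phi$ is positive away from $0$. On bounded sets $\Phi(x)$ is comparable to $|x|^2$ and $|D\Phi(x)|\le C|x|$.
By \eqref{eq:Phi}, if a solution is bounded up to a stopping time $\tau$, then $Z\ind_{[0,\tau]}\in\BMO$.

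\subsection{Lyapunov functions for the game}
Let $f$ be a game generator. Strong convexity gives $L_i\ge\frac12|\cdot|^2$ and, for every $v$,
\begin{equation}\label{eq:optimal}
 \ell_i+z^i\cdot B_i(v-\hat u_i)\le L_i(v)-\tfrac12|v-\hat u_i|^2 .
\end{equation}
By \eqref{eq:units}, $|\sum_iB_iu_i|^2\le\sum_i|u_i|^2$. Taking $v=0$ in \eqref{eq:optimal}, we obtain
\begin{equation}\label{eq:gamebounds}
 |b_i|^2\le|\hat u_i|^2\le z^i\cdot b_i,\qquad 0\le2\ell_i\le|z^i|^2,\qquad |b|^2\le2\sum_k\ell_k .
\end{equation}
The map $z^i\mapsto\hat u_i$ is $1$-Lipschitz, and $\ell_i=z^i\cdot b_i-L_i^*(B_i^\top z^i)$ is locally Lipschitz, where $L_i^*$ is the convex conjugate.
Thus our standing assumptions hold, and \eqref{eq:Phi} holds with $C_R=0$.
Completing the square and using the last inequality in \eqref{eq:gamebounds} gives
\begin{equation}\label{eq:Lgame}
 \cL\psi\ge D^2\psi[z,z]+|p-b|^2+\sum_k\big(2(\psi_k-1)\ell_k+\gamma_k\psi_k|z^k|^2\big).
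\end{equation}
When all $\gamma_k\ge0$, an affine $\psi$ with all $\psi_k\ge1$ therefore has $\cL\psi\ge0$. Such functions bound $Y$ from above. The next lemma gives bounds from below.

\begin{lemma}[One negative slope]\label{lem:face}
Let all $\gamma_k\ge0$. Suppose that at a given point $D^2\psi$ is diagonal, $\psi_{ii}=0$, $\psi_i=-a<0$, and $\psi_j\ge1$ for $j\ne i$.
If $\theta=(a(1+\gamma_i)+1)/a^2<1$, then at this point
\[
 \cL\psi\ge\sum_{j\ne i}\Big(\psi_{jj}+\gamma_j\psi_j-\frac{(N-1)\theta}{1-\theta}\,\psi_j^2\Big)|z^j|^2 .
\]
\end{lemma}
\begin{proof}
The term $k=i$ in \eqref{eq:Lgame} is at least $-\theta a^2|z^i|^2$.
Put $w=\sum_{j\ne i}(\psi_jz^j-b_j)$, so that $p-b=w-(az^i+b_i)$.
The first part of \eqref{eq:gamebounds} gives $a|z^i|\le|az^i+b_i|$ and $|\psi_jz^j-b_j|\le\psi_j|z^j|$. Hence
\[
 \theta a^2|z^i|^2\le\theta\big(|p-b|+|w|\big)^2\le|p-b|^2+\frac\theta{1-\theta}|w|^2,\qquad
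 |w|^2\le(N-1)\sum_{j\ne i}\psi_j^2|z^j|^2 .
\]
Insert these bounds in \eqref{eq:Lgame}.
\end{proof}

Now let $\gamma=0$ and fix $c>N-1$. Choose $\kappa$ and $\delta>0$ with
\[
 \kappa(N-1)<1,\qquad 2c\kappa\ge2+3\delta .
\]
Let $\varphi\in C^2(\R)$ be bounded, with $\varphi(x)=-\log(1+2\delta-x)$ for $|x|\le1+\delta$.
For integers $n\ge1$ define
\begin{equation}\label{eq:pieces}
\begin{aligned}
 \psi^{-,i,n}(y)&=2cn\Big(-y_i+\kappa\sum_{j\ne i}\varphi(y_j/n)\Big)-cn^2,\\
 \psi^{+,i,n}(y)&=2cn\,y_i+\sum_{j\ne i}y_j-cn^2 .
\end{aligned}
\end{equation}
On the cube $|y|_\infty\le(1+\delta)n$, the function $\psi=\psi^{-,i,n}$ satisfies, with $a=2cn$ and $j\ne i$,
\begin{equation}\label{eq:derivatives}
 \psi_i=-a,\qquad \psi_j=\frac{2c\kappa}{1+2\delta-y_j/n}\ge1,\qquad \psi_{jj}=\frac{\psi_j^2}{\kappa a}.
\end{equation}
Its other second derivatives vanish.

We shall use the following \emph{maximum rule}. If $X^1,\dots,X^k$ are It\^o processes and each $X^l$ has nonnegative drift on $\{X^l=\max_jX^j\}$, then $\max_jX^j$ is a local submartingale.
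Indeed, Tanaka's formula and induction give $\dd\max_jX^j=\sum_l\ind_{A_l}\dd X^l+\dd I$. Here $I$ is increasing and $(A_l)$ is a predictable partition with $A_l\subset\{X^l=\max_jX^j\}$.

\begin{proposition}[A Gaussian Lyapunov function]\label{prop:Psi}
For $n_0$ sufficiently large, the function
\[
 \Psi_c=\max\{0,\ \psi^{+,i,n},\ \psi^{-,i,n}:\ 1\le i\le N,\ n\ge n_0\}
\]
satisfies $\big|\Psi_c(y)-c|y|_\infty^2\big|\le C(1+|y|_\infty)$.
For every truncated solution on $[t,T]$ and every $\FF_t$-measurable vector $\eta$, the process $e^{\Psi_c(Y-\eta)}$ is a local submartingale on $[t,T]$.
\end{proposition}
\begin{proof}
Write $\rho=|y|_\infty$. With $C$ independent of $n_0$,
\begin{equation}\label{eq:envelope}
 \psi^{\pm,i,n}(y)\le c\rho^2-c(n-\rho)^2+C(n+\rho).
\end{equation}
This proves the upper bound for $\Psi_c$. It also shows that only finitely many of the functions matter on a bounded set.
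If $\rho\ge n_0$, choose $i$ and the sign with $\pm y_i=\rho$, and take $n=\lceil\rho\rceil$. This gives $\Psi_c(y)\ge c\rho^2-C\rho$, again with $C$ independent of $n_0$. The lower bound follows.

Suppose $\psi^{-,i,n}(y)=\Psi_c(y)$, where $n\ge n_0$ and $\rho>(1+\delta)n$.
The last two estimates give $c(\rho-n)^2\le C\rho$, while $\rho-n\ge\delta\rho/(1+\delta)$. This bounds $\rho$, which is impossible for large $n_0$.
Thus \eqref{eq:derivatives} holds wherever $\psi^{-,i,n}$ attains the maximum, and its Hessian is nonnegative there.
In Lemma~\ref{lem:face} we have $a\theta/(1-\theta)\to1$ as $a\to\infty$. Since $N-1<1/\kappa$, the lemma gives $\cL\psi^{-,i,n}\ge0$ at these points for large $n_0$.
The affine functions $0$ and $\psi^{+,i,n}$ have $\cL\psi\ge0$ everywhere.
The generator does not depend on $y$, so localization and the maximum rule apply to $Y-\eta$.
\end{proof}

\subsection{The a priori bounds}

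\begin{proposition}\label{prop:bounds}
Suppose $\E\Theta(|\xi|_\infty)<\infty$ in one of the following cases:
\begin{enumerate}
\item $f$ satisfies \eqref{eq:structure} and $\Theta(r)=\exp(e^{cr})$ with $c>\lambda$;
\item $f$ is a game generator with all $\gamma_i>0$, and $\Theta(r)=e^{c_*r}$ for a suitable $c_*(N,\gamma)$;
\item $f$ is a game generator with $\gamma=0$, and $\Theta(r)=e^{cr^2}$ with $c>N-1$.
\end{enumerate}
Then there is a constant $C$ such that every truncated solution satisfies $|Y_s|_\infty\le C\,\E_s\Theta(|\xi|_\infty)$.
In case \textup{(iii)}, for each $c_1<c$ there is $C$ such that every truncated solution satisfies
\begin{equation}\label{eq:gaussbound}
 \exp(c_1|Y_s|_\infty^2)\le C\,\E_s\Theta(|\xi|_\infty).
\end{equation}
\end{proposition}
\begin{proof}
In case (i) take $h(s,y)=\exp(e^{\nu s}H(y))$ with $\lambda<\lambda'<c$.
In case (iii) take $h=\exp\Psi_{c'}$ with $\max(c_1,N-1)<c'<c$.

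In case (ii) put $\Sigma(y)=\sum_ky_k$ and $\psi^i(y)=\Sigma(y)-(a+1)y_i$. Choose $a\ge N$ so large that Lemma~\ref{lem:face} gives $\cL\psi^i\ge0$ for all $i$.
Take $h=e^\Sigma+\sum_ie^{\psi^i}$ and $c_*=a+N$.
If $\Sigma(y)$ and all $\psi^i(y)$ are nonpositive, then $\sum_i\psi^i=(N-a-1)\Sigma$ forces $\Sigma(y)=0$, and then $y=0$. So the maximum of these linear forms is at least a positive multiple of $|y|_\infty$.

In each case $h(s,Y_s)$ is a local submartingale and $|y|_\infty\le Ch(s,y)$.
Moreover, for every $k\ge0$ there is $C_k$ such that $h(s,y)\le C_k\Theta(r)$ whenever $r\ge0$ and $|y|_\infty\le r+k$.
A truncated solution has $|Y_s|_\infty\le\E_s|\xi|_\infty+k$ for some $k$. By Jensen's inequality $h(s,Y_s)\le C_k\E_s\Theta(|\xi|_\infty)$, so the process is of class (D).
Consequently $h(s,Y_s)\le\E_sh(T,\xi)\le C_0\E_s\Theta(|\xi|_\infty)$. The constant no longer depends on the solution, and both assertions follow.
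\end{proof}

\section{Existence from an a priori bound}\label{sec:existence}

A bounded sequence of adapted processes need not have a subsequence converging in probability. We use pasting and extension to construct a different sequence which does converge.

\begin{proposition}\label{prop:existence}
Let $f$ satisfy \eqref{eq:structure} and let $\xi\in L^2$. Suppose there is a martingale $M$ such that every truncated solution satisfies $|Y_s|_\infty\le M_s$ on its interval of definition.
Then \eqref{eq:bsde} has a solution $(Y,Z)$, and there are $(Y^m,Z^m)\in\cA_m(0)$ with $\sup_t|Y^m_t-Y_t|\to0$ in probability.
\end{proposition}

We keep these hypotheses throughout the section. Fix a countable dense set $D\subset[0,T]$ containing $0$ and $T$.

\subsection{Convergence at countably many times}

\begin{lemma}\label{lem:selection}
There are $(Y^m,Z^m)\in\cA_m(0)$ such that $Y^m_t$ converges in probability for each $t\in D$.
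\end{lemma}
\begin{proof}
Below, $F$ and $G$ are finite subsets of $D$ containing $T$.
Let $E_F$ be the set of tuples $(x_t)_{t\in F}$ with $x_t$ measurable for $\FF_t$ and $|x_t|_\infty\le M_t$.
With the metric $\sum_{t\in F}\E[1\wedge|x_t-x_t'|]$ it is complete and separable. Write $\pi_F$ for restriction to $F$.
Call a subset of $E_F$ \emph{stable} if it is closed under pasting along events of $\FF_{\min F}$. Closures and intersections of stable sets are stable.

\emph{Lifting to an earlier time.}
Let $s\in D$ with $s<\min F$, and let $C_1\supset C_2\supset\cdots$ be closed stable subsets of $E_{F\cup\{s\}}$. We claim that
\begin{equation}\label{eq:lifting}
 \bigcap_k\overline{\pi_FC_k}=\pi_F\bigcap_kC_k .
\end{equation}
For $x$ in the left side, choose $(\eta_k,x^k)\in C_k$ with $x^k\to x$ almost surely, where $\eta_k$ is the coordinate at $s$.
Since $|\eta_k|_\infty\le M_s$, there are $\FF_s$-measurable indices $n_1<n_2<\cdots$ along which $\eta_{n_k}$ converges almost surely to some $\eta$ \cite[Lemma~2]{KS2001}.
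The tuple $(\eta_{n_k},x^{n_k})$ is a limit of finite pastings of elements of $C_k$, so it belongs to $C_k$.
Hence $(\eta,x)\in\bigcap_kC_k$. The other inclusion is clear.

\emph{Consistent families.}
Call a family of closed stable sets $X_F\subset E_F$ \emph{consistent} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_{\{T\}}=\{\xi\}$, and $\pi_FX_G\subset X_F$ for $F\subset G$;
\item $\pi_FX_{F\cup\{s\}}=X_F$ for $s\in D$ with $s<\min F$.
\end{enumerate}
All members of a consistent family are nonempty. The family
\[
 X^0_F=\bigcap_m\overline{\{(Y_t)_{t\in F}:(Y,Z)\in\cA_m(\min F)\}}
\]
is consistent. Here (b) follows from extension and \eqref{eq:lifting}.

Fix finite sets $G_k\uparrow D$ containing $0$ and $T$. For a consistent family $X$ put
\[
 X'_F=\bigcap_{k:\,G_k\supset F}\overline{\pi_FX_{G_k}}\ \subset\ X_F .
\]
The sets in this intersection decrease by (a). They are stable, because (b) gives $\pi_FX_{G_k}=\pi_FX_{G_k\cap[\min F,T]}$.
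Property (a) passes to $X'$ by continuity of the restrictions. Property (b) follows from \eqref{eq:lifting} with $C_k=\overline{\pi_{F\cup\{s\}}X_{G_k}}$.
Thus $X'$ is consistent. By \eqref{eq:lifting}, so is the intersection of a decreasing sequence of consistent families.

\emph{Iteration.}
Put $X^{\alpha+1}=(X^\alpha)'$, and take intersections at countable limit ordinals.
There are countably many spaces $E_F$, each with a countable base. At every strict step some basic open set ceases to meet some $X_F$.
Hence a countable ordinal gives a consistent family $X\subset X^0$ with $X'=X$.
For this family $\pi_{G_k}X_{G_{k+1}}$ is dense in $X_{G_k}$.
Choose successively $x^k\in X_{G_k}$ with $\pi_{G_k}x^{k+1}$ within $2^{-k}$ of $x^k$. Then $x^k_t$ converges in probability for every $t\in D$.
Finally, since $x^k\in X^0_{G_k}$, some element of $\cA_k(0)$ lies within $2^{-k}$ of $x^k$ on $G_k$.
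\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Take the sequence of Lemma~\ref{lem:selection}, and let $Y_t$, $t\in D$, be its limit.

\emph{Bounded submartingales.}
Fix an integer $k>M_0$ and a rational vector $x$ with $|x|_\infty\le k+1$.
Let $\widetilde\Phi\in C^2$ be bounded and nonnegative, and equal to $\Phi$ on $\{|\cdot|_\infty\le2k+3\}$.
Put $C=C_{2k+2}$ in \eqref{eq:Phi} and $A_k=\sup\widetilde\Phi+CT+1$. Define
\[
 S^m_t=\big(\widetilde\Phi(Y^m_t-x)+Ct+1+A_k(k-M_t)\big)^+ .
\]
Then $0\le S^m\le A_k(k+1)$ and $\{M\le k\}\subset\{S^m>0\}\subset\{M<k+1\}$.
By Tanaka's formula and \eqref{eq:Phi}, $S^m$ is a submartingale whose increasing part dominates $\int\ind_{\{M\le k\}}|Z^m|^2\dt$.
With $\tau_k=T\wedge\inf\{t:M_t\ge k\}$, the energy inequality gives
\begin{equation}\label{eq:energy}
 \sup_m\E\Big(\int_0^{\tau_k}|Z^m|^2\dt\Big)^2<\infty .
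\end{equation}
For $t\in D$ define $S_t$ by the same formula with $Y_t$. Then $S^m_t\to S_t$ in $L^1$, so $S$ is a bounded submartingale on $D$.

\emph{Continuity of the limit.}
Almost surely $S$ has one-sided limits everywhere.
Its right-continuous regularization is a continuous martingale plus an increasing process, since the filtration is Brownian. Hence $S_{t-}\le S_{t+}$ for all $t\in(0,T)$.
For $t\in D$, the identity $\FF_{t-}=\FF_t=\FF_{t+}$ gives $S_{t-}\le S_t\le S_{t+}$, with one inequality only at $0$ and at $T$.

On $\Omega_k=\{\sup_tM_t<k\}$, the process $\Phi(Y_t-x)$ differs from $S_t$ by a continuous process. It therefore has the same properties, simultaneously for all the rational $x$ above.
If $y,y'$ are cluster points of $Y$ from one side of $t$, then $\Phi(y-x)=\Phi(y'-x)$ for these $x$. Letting $x\to y$ gives $y'=y$, so $Y$ has one-sided limits.
Letting $x\to Y_{t+}$ in $\Phi(Y_{t-}-x)\le\Phi(Y_{t+}-x)$ gives $Y_{t-}=Y_{t+}$. The same argument identifies these limits with $Y_t$ for $t\in D$.
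Since $\PP(\Omega_k)\to1$, the process $Y$ extends to a continuous adapted process on $[0,T]$. So does each $S$.

\emph{Uniform convergence.}
Let $(t_j)\subset D$ be a partition of $[0,T]$, and let $\varpi$ be the largest oscillation of $S$ on its intervals. The submartingale property gives
\[
 S^m_t-S_t\le\E_t\Big[\max_j|S^m_{t_j}-S_{t_j}|+\varpi\Big],\qquad 0\le t\le T .
\]
Apply Doob's inequality, let $m\to\infty$, and then refine the partition. We find that $\sup_t(S^m_t-S_t)^+\to0$ in probability.
Thus, on $\Omega_k$, we have $\Phi(Y^m_t-x)\le\Phi(Y_t-x)+o(1)$ uniformly in $t$, in probability.
Use this for the points $x$ of a fine finite net, taking at each $t$ a point close to $Y_t$. Since $\Phi$ vanishes only at $0$, it follows that $\sup_t|Y^m_t-Y_t|\to0$ in probability.

\emph{The equation.}
The variables $\Delta_{m,n}=\sup_{t\le\tau_k}|Y^m_t-Y^n_t|$ are uniformly bounded and tend to zero in probability. It\^o's formula for $|Y^m-Y^n|^2$ and \eqref{eq:energy} give
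\[
 \E\int_0^{\tau_k}|Z^m-Z^n|^2\dt\le\E\Delta_{m,n}^2+C\,\E\Big[\Delta_{m,n}\int_0^{\tau_k}(1+|Z^m|^2+|Z^n|^2)\dt\Big]\longrightarrow0 .
\]
So $Z^m$ converges to some $Z$ in $L^2(\mathrm dt\otimes\mathrm d\PP)$ on each $[0,\tau_k]$, and the truncation factors $\chi^m$ tend to $1$ in measure there.
By continuity and quadratic growth, $\chi^mf(\cdot,Y^m,Z^m)\to f(\cdot,Y,Z)$ in $L^1$ on $[0,\tau_k]$.
Since $\PP(\tau_k=T)\to1$ and $Y_T=\xi$, the pair $(Y,Z)$ solves \eqref{eq:bsde}.
\end{proof}

The bounds of Proposition~\ref{prop:bounds} pass to the limit. This proves existence of the dominated solutions in Theorems~\ref{thm:gauss} and~\ref{thm:other}.

\section{Nash equilibria in the risk-neutral game}\label{sec:games}

Throughout this section $\gamma=0$. Given a solution, write $u_i=\hat u_i(\cdot,Z^i)$.
Let player $i$ use $v$, and put $\vartheta=B_i(v-u_i)$. Under the corresponding measure $Y^k$ has drift $\ell_k+Z^k\cdot\vartheta$ for each $k$. By \eqref{eq:optimal},
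\begin{equation}\label{eq:deviation}
 \ell_i+Z^i\cdot\vartheta\le L_i(v)-\tfrac12|\vartheta|^2 .
\end{equation}
Hence $Y^i-\int L_i(v)\dt$ is a local supermartingale. It is not bounded below, and the main task is to remove the localization.

\subsection{Verification above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}\textup{(i)}]
By \eqref{eq:gaussbound}, the solution constructed above satisfies
\[
 c_1|Y_t|_\infty^2\le\Lambda_t:=\log M_t
\]
for some $c_1>N-1$ and some martingale $M\ge1$.
Write $\dd\Lambda=\zeta\cdot\mathrm dW-\frac12|\zeta|^2\dt$. Under a measure with state drift $\mu$, the drift of $\Lambda$ is $\zeta\cdot\mu-\frac12|\zeta|^2\le\frac12|\mu|^2$.

For $R>\Lambda_0$ let $\tau_R=T\wedge\inf\{t:\Lambda_t\ge R\}$. Then $Z\ind_{[0,\tau_R]}\in\BMO$.
For either of the profiles $u$ and $(0,u_{-i})$, the stochastic exponential stopped at $\tau_R$ is thus the density of a probability measure $Q_R$ \cite{Kaz1994}.
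The unstopped exponential has terminal expectation at least $Q_R(\tau_R=T)$. So the profile is feasible if $Q_R(\tau_R<T)\to0$.

\emph{The candidate profile.}
For the profile $u$, each $Y^k-\int\ell_k\dt$ is a $Q_R$-martingale up to $\tau_R$.
Put $\Gamma_R=\E^{Q_R}\int_0^{\tau_R}\sum_k\ell_k\dt$. By \eqref{eq:gamebounds}, $\E^{Q_R}\Lambda_{\tau_R}\le\Lambda_0+\Gamma_R$. Therefore
\[
 \Gamma_R=\sum_k\big(\E^{Q_R}Y^k_{\tau_R}-Y^k_0\big)\le N\sqrt{(\Lambda_0+\Gamma_R)/c_1}+N|Y_0|_\infty .
\]
It follows that $\Gamma_R$ and $\E^{Q_R}\Lambda_{\tau_R}$ are bounded in $R$. In particular $Q_R(\tau_R<T)\le C/R$, and $u$ is feasible.
The variables $Y_{\tau_R}$ are bounded in $L^2(\PP^u)$. Letting $R\to\infty$ gives $J_k(u)=Y^k_0$ for every $k$.

\emph{A supermartingale under deviations.}
For the rest of the proof use the functions \eqref{eq:pieces} with a constant $c\in(N-1,c_1)$. Fix $i$, and put $\sigma=\sqrt{\Lambda/c}$ and
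\begin{equation}\label{eq:Xi}
 \xi^{(n)}_t=\frac{\Lambda_t-\psi^{-,i,n}(Y_t)}{2cn}
 =Y^i_t+\frac n2+\frac{\sigma_t^2}{2n}-\kappa\sum_{j\ne i}\varphi(Y^j_t/n),\qquad
 \Xi^k=\min_{n\ge k}\xi^{(n)} .
\end{equation}
After localization only finitely many indices matter.
We have $\frac n2+\frac{\sigma^2}{2n}=\sigma+\frac{(\sigma-n)^2}{2n}$ and $|Y|_\infty\le\sigma\sqrt{c/c_1}$. Since $\varphi$ is bounded,
\begin{equation}\label{eq:Xilower}
 \Xi^k\ge\varepsilon\sigma-C,\qquad \varepsilon=1-\sqrt{c/c_1}>0 .
\end{equation}
If the minimum is attained at $n<\sigma$, comparison with $\lceil\sigma\rceil$ gives $(\sigma-n)^2\le Cn$.
For all large $k$, every minimizing index therefore satisfies $|Y|_\infty\le\sigma\le(1+\delta)n$, and \eqref{eq:derivatives} applies to it.

For such an index write $\psi=\psi^{-,i,n}$, $a=2cn$ and $w=\sum_{j\ne i}\psi_jZ^j$.
When player $i$ uses $v$, \eqref{eq:derivatives} and \eqref{eq:deviation} show that the drift of $\psi(Y)$ is at least
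\[
 \frac1{2\kappa a}\sum_{j\ne i}\psi_j^2|Z^j|^2+\sum_{j\ne i}\ell_j+w\cdot\vartheta+\frac a2|\vartheta|^2-aL_i(v)
 \ \ge\ \sum_{j\ne i}\ell_j-aL_i(v).
\]
Here we used $w\cdot\vartheta+\frac a2|\vartheta|^2\ge-|w|^2/(2a)$ and $\kappa(N-1)<1$.
By \eqref{eq:units}, the drift of $\Lambda$ is at most $L_i(v)+\sum_{j\ne i}\ell_j$.
The opponents' costs cancel in \eqref{eq:Xi}. By the maximum rule,
\begin{equation}\label{eq:super}
 \Xi^k-\Big(1+\frac1{2ck}\Big)\int_0^\cdot L_i(v)\dt\quad\text{is a local supermartingale.}
\end{equation}

\emph{Conclusion.}
Take $v=0$ and apply \eqref{eq:super} under $Q_R$ up to $\tau_R$. With \eqref{eq:Xilower} it gives $Q_R(\tau_R<T)\le C/\sqrt R$. Hence $(0,u_{-i})$ is feasible.

Now let $(v,u_{-i})$ be feasible, with measure $Q$, and suppose $J_i(v,u_{-i})>-\infty$.
The process in \eqref{eq:super} is bounded below by a $Q$-integrable variable, so it is a supermartingale. Moreover,
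\[
 \Xi^k_T\ge\frac k2+\xi_i-\kappa\sum_{j\ne i}\sup_{n\ge k}\varphi(\xi_j/n),\qquad
 \Xi^k_0\le\frac k2+Y^i_0+\frac{\sigma_0^2}{2k}-\kappa\sum_{j\ne i}\varphi(Y^j_0/k).
\]
Take expectations, cancel $k/2$, and let $k\to\infty$. The terms containing $\varphi$ converge boundedly to the same constant. We obtain $J_i(v,u_{-i})\le Y^i_0=J_i(u)$.
\end{proof}

\subsection{Lipschitz payoffs}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
A Lipschitz function of the path has the stated form by the Clark--Ocone formula.
Put $\bar Y=\int_0^\cdot\bar Z\dd W$. Since $\bar Z$ is bounded, there is $h>0$, depending only on $N$ and its bound, such that
\[
 \E_s\sup_{s\le r\le t}\exp\big(4N|\bar Y_r-\bar Y_s|_\infty^2\big)\le C\qquad(s\le t\le s+h).
\]
Proposition~\ref{prop:Psi} with $c=N$ gives $|y|_\infty^2-C\le\Psi_N(y)\le2N|y|_\infty^2+C$.
For a truncated solution the process $X=Y-\bar Y$ is bounded, so $\exp\Psi_N(Y-\bar Y_s)$ is a true submartingale on $[s,t]$. Thus
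\[
 \exp(|X_s|_\infty^2)\le C\,\E_s\exp\Psi_N(X_t+\bar Y_t-\bar Y_s)\le C\exp\big(4N\|X_t\|_{L^\infty}^2\big).
\]
Starting from $X_T=\xi^0$, at most $\lceil T/h\rceil$ steps bound $X$ by a constant independent of the truncated solution.
Proposition~\ref{prop:existence}, with $M_s=C+\E_s|\xi|_\infty$, gives a solution for which $X$ is bounded.

Take any such solution. By \eqref{eq:Phi}, the drift of $\Phi(X)$ is at least $|Z|^2-C(1+|Z|)$. Hence $Z\in\BMO$.
The profiles $u$ and $(0,u_{-i})$ are then feasible, and $\int_0^T|Z|^2\dt$ has an exponential moment under both of their measures \cite{Kaz1994}. In particular $J_i(u)=Y^i_0$.
Let $Q$ be the measure of a feasible deviation $v$ with $J_i(v,u_{-i})>-\infty$.
Its relative entropy with respect to $\PP^{(0,u_{-i})}$ is $\frac12\E^Q\int_0^T|B_iv|^2\dt$, which is finite.
The entropy inequality gives $\E^Q\int_0^T|Z|^2\dt<\infty$. Now \eqref{eq:deviation} gives $J_i(v,u_{-i})\le Y^i_0$.

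For the last assertion we use the following case of \cite[Theorems~2.5 and~2.8]{XZ2018}.
Suppose generators $f_m$ converge locally uniformly to $f$, obey a common bound $C(1+|z|^2)$, and all satisfy \eqref{eq:Phi} with $\chi=1$ and $C_R=0$ for one nonnegative $\Phi\in C^2$ with $\Phi(0)=0$ and $D\Phi(0)=0$.
Suppose that, for a locally H\"older terminal function, they have continuous Markovian solutions $U_m$ which are locally bounded uniformly in $m$.
Then a subsequence converges locally uniformly to a locally H\"older function $U$, and $(U,DU)$ is a Markovian solution for $f$.

Let $f_m$ be the product of $f$ and a compactly supported Lipschitz cutoff in $z$ with values in $[0,1]$, equal to $1$ for $|z|\le m$.
These Lipschitz equations have continuous Markovian solutions. The estimate above, applied from each initial point $(t,x)$ to the centered payoff, gives $|U_m(t,x)-\E G(x+W_{T-t})|\le C$.
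Lemma~\ref{lem:cosh} supplies $\Phi$. The limit $U$ inherits the bound, so the preceding verification applies to it.
\end{proof}

\section{Nonexistence below the thresholds}\label{sec:nonexistence}

In this section we work in the model game, whose generator
\[
 f^i(z)=\sum_jz^i_jz^j_j-\tfrac12(z^i_i)^2-\tfrac{\gamma_i}2|z^i|^2
\]
is homogeneous quadratic. Constants are solutions, and Brownian scaling carries a solution on one interval to any other.
For a continuous nondecreasing $\Theta\ge0$ define
\[
 V(y)=\inf\E\,\Theta(|Y_1|_\infty),
\]
where the infimum is over bounded solutions on $[0,1]$ with $Y_0=y$ and arbitrary terminal value. Then $V(y)\le\Theta(|y|_\infty)$.
We show that below each threshold $V$ is bounded on an unbounded set.

\subsection{Splitting along the noise of one player}
Put $\phi_\alpha(x)=\int_0^xe^{-\alpha r}\dd r$. The next lemma is the analogue for the model game of the segment formula in \cite[Lemma~2.3]{Wang2026}.

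\begin{lemma}\label{lem:split}
Fix $j$. Put $\alpha_j=1+\gamma_j$, and $\alpha_i=\gamma_i$ for $i\ne j$. Let $x,y,x'\in\R^N$ and $p,q\in(0,1)$ satisfy $x_j<y_j<x_j'$ and
\begin{align}
 \phi_{\alpha_i}(y_i)&=(1-q)\phi_{\alpha_i}(x_i)+q\phi_{\alpha_i}(x_i')\qquad(1\le i\le N),\label{eq:q}\\
 \phi_{\gamma_j-1}(y_j)&=(1-p)\phi_{\gamma_j-1}(x_j)+p\phi_{\gamma_j-1}(x_j').\label{eq:p}
\end{align}
Then $V(y)\le(1-p)V(x)+pV(x')$. If $\gamma_j<1$, then $p\le e^{-(1-\gamma_j)(x_j'-y_j)}$.
\end{lemma}
\begin{proof}
Take an event $A$ of probability $p$ determined by $W^j_{1/2}$. On $[0,\frac12]$ define $Y^j$ by \eqref{eq:p}, with $\PP(A\mid\FF_t)$ in place of $p$.
For some $\zeta$, and with $\widetilde W=W^j-\int\zeta\dt$, It\^o's formula gives
\[
 \dd Y^j=-\tfrac{1-\gamma_j}2\zeta^2\dt+\zeta\dd W^j=\tfrac{\alpha_j}2\zeta^2\dt+\zeta\dd\widetilde W .
\]
Define $q_t\in[0,1]$ by the $j$th identity in \eqref{eq:q}, with $Y^j_t$ in place of $y_j$. Then $q_t-q$ is a stochastic integral against $\widetilde W$.
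For $i\ne j$ define $Y^i$ by \eqref{eq:q} with $q_t$. It follows that $\dd Y^i=\frac{\gamma_i}2\zeta_i^2\dt+\zeta_i\dd\widetilde W$ for some $\zeta_i$.
These are the equations of the system, with $Z^j=\zeta e_j$ and $Z^i=\zeta_ie_j$.
The solution is bounded, starts at $y$, and ends at $x'$ on $A$ and at $x$ on $A^c$. Continue it on $[\frac12,1]$ by nearly optimal solutions from these points.
Finally, for $\gamma_j<1$, \eqref{eq:p} gives $e^{(1-\gamma_j)y_j}\ge pe^{(1-\gamma_j)x_j'}$.
\end{proof}

For $\gamma=0$ we need two cases. In both, $y_1=-s<0$.

\emph{Move U.} Let $j\ge2$ and $\beta,\Delta>0$. Obtain $x$ from $y$ by replacing $(y_1,y_j)$ with $(0,y_j-\beta)$. Obtain $x'$ by replacing it with $(-s',y_j+\Delta)$.
Then \eqref{eq:q} reads $1=(1-q)e^\beta+qe^{-\Delta}$ and $s'=s/q$. Hence
\begin{equation}\label{eq:U}
 V(y)\le V(x)+e^{-\Delta}V(x'),\qquad s\le s'\le s/(1-e^{-\beta}).
\end{equation}

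\emph{Move D.} Let $y=(-s,(1-q)\eta+q\eta')$, where $\eta,\eta'\in\R^{N-1}$ and $q\in(0,1)$. Take $j=1$, $x=(-s',\eta)$ and $x'=(0,\eta')$, with $e^s=(1-q)e^{s'}+q$. Then
\begin{equation}\label{eq:D}
 V(y)\le V(-s',\eta)+e^{-s}V(0,\eta'),\qquad s\le s'\le s-\log(1-q).
\end{equation}

\subsection{Large initial values with bounded terminal moments}

\begin{proposition}\label{prop:cheap}
Let $c>0$.
\begin{enumerate}
\item If $\gamma=0$ and $\Theta(r)=e^{cr^2}$ with $c<N-1$, then $\sup_{R>0}V(-4NR^2e_1+Re_2)<\infty$.
\item If $\Theta(r)=e^{cr}$ with $c<\gamma_1$, then $\sup_{R>0}V(-Re_1)<\infty$.
\item If $N=2$, $\gamma=(1,-\frac12)$ and $\Theta(r)=\exp(e^{cr})$ with $c<\frac12$, then $\sup_{R>0}V(-Re_1)<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Proof of \textup{(i)}.}
Choose $\delta\in(0,\frac12)$ with $c(1+\delta)^3<N-1$. Put $h=\delta(1+\delta)$, and choose $c'$ and $h'$ with
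\[
 c(1+\delta)^2<c'<\frac{N-1}{1+\delta},\qquad -\log(1-\delta)<h'<h .
\]
Write $\mathbf e=(1,\dots,1)\in\R^{N-1}$. We first show that, for all large $r$,
\begin{equation}\label{eq:spine}
 V(-s,-r\mathbf e)\le e^{Nr^2}\qquad(0<s\le e^{\delta r/2}).
\end{equation}
Put $r_k=r+kh$ and $s_0=s$. We construct points $y^k=(-s_k,-r_k\mathbf e)$.
From $y^k$ apply Move U successively for $j=2,\dots,N$, with $\beta=\delta r_k$ and $\Delta=2\delta r_k$, continuing each time from $x'$.
The points $x$ left behind have $|x|_\infty\le(1+\delta)r_k$. We arrive at
\[
 \big(-s_k',-(1-2\delta)r_k\mathbf e\big),\qquad s_k\le s_k'\le s_k(1-e^{-\delta r_k})^{1-N}.
\]
Now apply Move D with $\eta=-r_{k+1}\mathbf e$, $\eta'=r_k\mathbf e$ and $q=(2\delta r_k+h)/(2r_k+h)$. This defines $s_{k+1}$ and gives
\begin{equation}\label{eq:recursion}
 V(y^k)\le Ne^{c(1+\delta)^2r_k^2}+e^{-2\delta(N-1)r_k}V(y^{k+1}).
\end{equation}

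For large $r$ we have $s_{k+1}\le s_k+h'$ for all $k$.
Indeed, if this holds at the earlier steps, then $s_k\le e^{\delta r/2}+kh\le2e^{\delta r_k/2}$. Hence $s_k'-s_k\le4Ne^{-\delta r/2}$. Also $q\to\delta$ as $r\to\infty$, uniformly in $k$, and \eqref{eq:D} completes the induction.
Since $h'<h$, eventually $s_k\le r_k$. Then $V(y^k)\le e^{cr_k^2}$, so $e^{-c'r_k^2}V(y^k)\to0$.

For large $r$ we also have
\[
 2\delta(N-1)r_k=\frac{N-1}{1+\delta}\,2hr_k\ge c'(r_{k+1}^2-r_k^2).
\]
Multiply \eqref{eq:recursion} by $e^{-c'r_k^2}$ and sum over $k$. We obtain
\[
 e^{-c'r^2}V(y^0)\le N\sum_{k\ge0}e^{-(c'-c(1+\delta)^2)r_k^2}\le1
\]
for large $r$. This proves \eqref{eq:spine}.

Next put $F(s)=V(-se_1)$. By symmetry between the players, $F(s)=V(-se_2)$.
For large $s$, apply Move U at $-se_1$ with $j=2$, $\beta=\log s$ and $\Delta=(\log s)^3$.
At the resulting point $x'$ apply Move D with $q=\frac12$ and $\eta=-r\mathbf e$, where $r=4\delta^{-1}\log s$. Then $|\eta'|_\infty=2\Delta+r$.
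After both moves the first coordinate is at least $-(s+3)\ge-e^{\delta r/2}$, so \eqref{eq:spine} applies. For $s$ above some $s_*>1$,
\[
 F(s)\le F(\log s)+e^{-\Delta}\big(e^{Nr^2}+e^{-s}e^{c(2\Delta+r)^2}\big)\le F(\log s)+1/s .
\]
Since $\log s\le s/2$, iteration gives $F(s)\le\Theta(s_*)+2$ for all $s>0$.

Finally apply Move D at $-4NR^2e_1+Re_2$ with $q=\frac12$ and $\eta=0$. The value of $V$ at this point is at most $\sup F+e^{-4NR^2}e^{4cR^2}\le\sup F+1$.

\emph{Proof of \textup{(ii)}.}
For $R'>R$ take an event $A$, determined by $W^2_1$, of probability $(e^{\gamma_1R}-1)/(e^{\gamma_1R'}-1)$.
The processes $Y^1_t=-\gamma_1^{-1}\log\E_t\exp(\gamma_1R'\ind_A)$ and $Y^j=0$, $j\ge2$, form a bounded solution starting at $-Re_1$.
Hence $V(-Re_1)\le1+\PP(A)e^{cR'}$, which tends to $1$ as $R'\to\infty$.

\emph{Proof of \textup{(iii)}.}
Let $s>0$ and $r\ge4$. Use Lemma~\ref{lem:split} with $j=2$ to split $(-s,0)$ into $(0,-r)$ and $(-s',2)$. Here
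\[
 1=(1-q)e^{r/2}+qe^{-1},\qquad e^s=(1-q)+qe^{s'},\qquad p\le e^{-3}.
\]
Then use it with $j=1$ to split $(-s',2)$ into $(-s'',0)$ and $(0,r)$. Here
\[
 e=(1-q')+q'e^{r/2},\qquad e^{2s'}=(1-q')e^{2s''}+q' .
\]
Since $1-q\le e^{-r/2}$ and $q'\le e^{1-r/2}$, we obtain
\[
 V(-s,0)\le2\Theta(r)+e^{-3}V(-s'',0),\qquad s\le s''\le s+Ce^{-r/2}.
\]
Iterate from $s=R$ with $r_k=c^{-1}\log(k+8)$, $k\ge0$. These numbers are at least $4$, and $\Theta(r_k)=e^{k+8}$.
As $c<\frac12$, the series $\sum_ke^{-r_k/2}$ converges. The successive values of $s$ therefore stay bounded, and the remainder term tends to zero.
Thus $V(-R,0)\le2\sum_ke^{-3k}e^{k+8}$.
\end{proof}

\subsection{Construction of the terminal condition}
To make the large initial values unavoidable, we use solutions with bounded total energy $\int|Z|^2\dt$.

\begin{lemma}[Uniqueness at bounded energy]\label{lem:unique}
Let $(\bar Y,\bar Z)$ be a bounded solution on $[t,T]$ with $\int_t^T|\bar Z|^2\ds$ bounded, and let $I\in\FF_t$.
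If a solution $(Y,Z)$ is bounded on $I\times[t,T]$ and $Y_T=\bar Y_T$ on $I$, then $Y=\bar Y$ on $I\times[t,T]$.
\end{lemma}
\begin{proof}
Put $X=\ind_I(Y-\bar Y)$ and $\zeta=\ind_I(Z-\bar Z)$. Since $f$ is homogeneous quadratic,
\[
 \dd X=-\big(f(\zeta)+Df(\bar Z)\zeta\big)\ds+\zeta\dd W .
\]
By \eqref{eq:Phi} with $C_R=0$, the drift of $\Phi(X)$ is at least $|\zeta|^2-C|X||\bar Z||\zeta|\ge-C'|\bar Z|^2\Phi(X)$.
Thus $\exp(C'\int_t^\cdot|\bar Z|^2\ds)\Phi(X)$ is a bounded nonnegative submartingale which vanishes at $T$.
\end{proof}

A bounded solution stopped when its energy reaches $n$ is again a solution, and its terminal value converges boundedly as $n\to\infty$. So $V$ is also the infimum over bounded solutions with bounded energy.

Consider any of the three cases of Proposition~\ref{prop:cheap}. Let positive constants $c_k$ increase strictly to the limiting value $N-1$, $\gamma_1$ or $\frac12$. Write $\Theta_k$ for the corresponding functions and $C_k$ for the suprema in the proposition.
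For $k\ge1$ put
\[
 p_k=\frac{2^{-k-1}}{1+C_k},\qquad R_k=\frac1{p_k},
\]
and let $y^k$ now denote the point of the proposition with $R=R_k$.
Choose a bounded solution $\bar Y^k$ on $[T/2,T]$ with bounded energy, depending only on the increments of $W$ after $T/2$, such that
\[
 \bar Y^k_{T/2}=y^k,\qquad \E\Theta_k(|\bar Y^k_T|_\infty)\le1+C_k .
\]
Put $p_0=1-\sum_{k\ge1}p_k$, $y^0=0$ and $\bar Y^0=0$.
Let $(I_k)_{k\ge0}$ be a partition determined by $W^2_{T/2}$ with $\PP(I_k)=p_k$, and define
\begin{equation}\label{eq:xi}
 \xi=\sum_k\ind_{I_k}\bar Y^k_T .
\end{equation}
On $I_k$ we have $|\xi|_\infty\le K_k$ for some constant $K_k$.
Since $\Theta_l\le\Theta_k$ for $k\ge l$ and $\sum_kp_k(1+C_k)<\infty$, each $\Theta_l(|\xi|_\infty)$ is integrable. These are the required moments.

A dominated solution is bounded on each $I_k\times[T/2,T]$. By Lemma~\ref{lem:unique}, it has $Y_{T/2}=y^k$ on $I_k$.
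Then $\E|Y_{T/2}|_\infty\ge\sum_{k\ge1}p_kR_k=\infty$, which contradicts domination.
This completes the proof of Theorem~\ref{thm:other} and proves the assertion about solutions in Theorem~\ref{thm:gauss}(ii).

\subsection{Nonexistence of Nash equilibria}

\begin{proof}[End of the proof of Theorem~\ref{thm:gauss}\textup{(ii)}]
Let $\gamma=0$, take $\xi$ from \eqref{eq:xi}, and suppose that $u$ is a Nash equilibrium. Define the continuation values
\[
 Y^i_t=\E^u_t\Big[\xi_i-\tfrac12\int_t^Tu_{i,s}^2\ds\Big].
\]
Martingale representation under $\PP^u$ gives $\dd Y^i=\frac12u_i^2\dt+Z^i\cdot\mathrm dW^u$, where $W^u=W-\int\mu^u\dt$.

\emph{The continuation values solve the system.}
Fix $i$ and write $\hat u=Z^i\cdot e_i$. Let $\tau_n$ be the first time, capped at $T$, at which either $\int|Z^i|^2\dt$ or $\cE(\int(\hat u-u_i)e_i\cdot\mathrm dW^u)$ reaches $n\ge2$.
Let $v=\hat u$ up to $\tau_n$ and $v=u_i$ afterwards.
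This deviation is feasible, and its measure $Q$ has a bounded $\FF_{\tau_n}$-measurable density with respect to $\PP^u$. Hence
\[
 J_i(v,u_{-i})=\E^Q\Big[Y^i_{\tau_n}-\tfrac12\int_0^{\tau_n}\hat u^2\dt\Big]
 =J_i(u)+\tfrac12\E^Q\int_0^{\tau_n}(\hat u-u_i)^2\dt .
\]
Optimality gives $u_i=\hat u$. Thus $(Y,Z)$ solves \eqref{eq:bsde}.

\emph{The values at time $T/2$.}
Let $t\ge T/2$. On $I_k$ we have $Y^i_t\le K_k$.
For $A\in\FF_t$ with $A\subset I_k$, let player $i$ use zero effort after $t$ on $A$, and $u_i$ otherwise.
This deviation is feasible because both $u$ and $(0,u_{-i})$ are. It changes her payoff by at least $\E^u[\ind_A(-K_k-Y^i_t)]$.
Hence $Y^i_t\ge-K_k$ on $I_k$. Lemma~\ref{lem:unique} now gives $Y_{T/2}=y^k$ on $I_k$.
In particular $Y^2_{T/2}=R_k$ on $I_k$ for $k\ge1$, and $Y^2_{T/2}=0$ on $I_0$.
It follows that the conditional expected cost of $u_2$ after $T/2$ is at most $K_k$ on $I_k$.

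\emph{A profitable deviation.}
Fix $n\ge1$. Choose a probability vector $(q_k)$ with positive entries such that $q_n\ge\frac12$, $q_k\le p_k$ for $k\ne n$, and $\sum_kq_kK_k<\infty$.
The density $\varrho=\sum_k(q_k/p_k)\ind_{I_k}$ is bounded and positive. It equals $\cE(\int v\dd W^2)_{T/2}$ for a process $v$ adapted to $W^2$.
Let player $2$ use $v$ up to $T/2$ and $u_2$ afterwards.

At time $T/2$ the stochastic exponential of this profile is $\varrho$ times that of $(0,u_{-2})$.
Under $\PP^{(0,u_{-2})}$ the coordinate $W^2$ is a Brownian motion.
The deviation is therefore feasible, and under its measure the law of $W^2$ on $[0,T/2]$ has density $\varrho$ with respect to Wiener measure.
The expected cost up to $T/2$ is the relative entropy
\[
 \sum_kq_k\log(q_k/p_k)\le\log(1/p_n)=\log R_n .
\]
The payoff and the later cost are integrable because $\sum_kq_kK_k<\infty$. Consequently
\[
 J_2(u)\ge J_2(v,u_{-2})\ge\tfrac12R_n-\log R_n .
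\]
The right side tends to infinity with $n$, while $J_2(u)$ is finite. This contradiction proves the theorem.
\end{proof}

\end{document}
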